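\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{enumitem}
\setenumerate{label={\normalfont(\roman*)},itemsep=0pt}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

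\begin{document}

\title{\textbf{Compactly supported weakly harmonic maps}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every dimension $n\ge3$ there are nonconstant weakly harmonic maps from $\R^n$ into the two-sphere which are constant outside a ball. More generally, fix any bounded open set and any boundary values of finite energy, constant or not. We show that the everywhere discontinuous weakly harmonic maps with these boundary values are dense in $L^2$ among all sphere-valued maps, and that they accumulate in $H^1$ at each energy minimizer.
\end{abstract}

\section{Preliminaries}

Throughout the paper $n\ge3$. Let $\Om\subset\R^n$ be open and write $E_\Om(u)=\int_\Om|\nabla u|^2$. A map $u\in H^1_{\rm loc}(\Om;\Sp^2)$ is called weakly harmonic when $-\Delta u=|\nabla u|^2u$ in distributions. An equivalent condition, see \cite[Section~1.3]{Helein}, is the conservation law
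\begin{equation}\label{eq:conservation}
\di(u\times\nabla u)=0\quad\text{in }\mc D'(\Om).
\end{equation}
We call a weakly harmonic map \emph{almost regular} if it is smooth on an open subset of full measure. Energy minimizers have this property by the theorem of Schoen and Uhlenbeck \cite{SU}. We call $u$ \emph{everywhere discontinuous} if its essential range on each ball in $\Om$ is all of $\Sp^2$. This is stronger than having no point of continuity.

Rivi\`ere \cite{Riviere} proved that every smooth nonconstant boundary datum on the three-dimensional ball has a weakly harmonic extension without points of continuity. He inserts dipoles one after the other, using the relaxed energy of Bethuel, Brezis and Coron \cite{BBC}; see also Hardt, Lin and Poon \cite{HLP}. Pakzad \cite{Pakzad} found infinitely many weakly harmonic extensions of smooth nonconstant data in all dimensions $n\ge3$. These arguments need a nonzero gradient to start from, and Rivi\`ere asked whether constant boundary values force the map to be constant. Ziener \cite{Ziener} recently showed that they do not. He obtains one nonconstant solution on the three-dimensional ball by minimizing in a symmetric class where collapse to a constant costs more than an explicit competitor.

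That proof uses the symmetry of the domain, and it says nothing about the singular set except that it is nonempty. The strongest form of Rivi\`ere's question involves no domain at all:
\[
\textit{Can a nonconstant weakly harmonic map on $\R^n$ be constant outside a ball?}
\]
Such a map violates unique continuation, and after scaling it solves the problem with constant trace on every open set. For the linear equation $\Delta u=Vu$ with $V\in L^1$, compactly supported solutions were found by Kenig and Nadirashvili \cite{KN}. Here the potential $|\nabla u|^2$ is also in $L^1$, but it cannot be chosen freely.

We show that the answer is yes, and that the same flexibility is present around every almost regular solution. For bounded $\Om$ and weakly harmonic $u_0\in H^1(\Om;\Sp^2)$, let $\mc W(u_0)$ be the set of all $u\in H^1(\Om;\Sp^2)$ such that $u-u_0\in H^1_0(\Om;\R^3)$ and
\[
\int_\Om(u\times\nabla u-u_0\times\nabla u_0)\cdot\nabla\psi=0\qquad\text{for all }\psi\in C_c^\infty(\R^n;\R^3).
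\]
The test functions need not vanish on $\p\Om$. Thus $\mc W(u_0)$ consists of the weakly harmonic maps which share both the Dirichlet and the Neumann data of $u_0$.

\begin{theorem}\label{thm:main}
Let $\Om\subset\R^n$, $n\ge3$, be nonempty, bounded and open, and let $u_0\in H^1(\Om;\Sp^2)$ be an almost regular weakly harmonic map. Then the everywhere discontinuous maps in $\mc W(u_0)$ are dense in $L^2(\Om;\Sp^2)$, and $u_0$ is a strong $H^1$ limit of such maps.
\end{theorem}

Choosing for $u_0$ the constant $e_3$ or an energy minimizer gives the following.

\begin{corollary}\label{cor:main}
Let $\Om$ be as above.
\begin{enumerate}
\item There are weakly harmonic maps $u:\R^n\to\Sp^2$ of arbitrarily small energy which equal $e_3$ outside $\Om$, satisfy $u-e_3\in H^1_0(\Om;\R^3)$, and are everywhere discontinuous in $\Om$.
\item For each $g\in H^1(\Om;\Sp^2)$, the everywhere discontinuous weakly harmonic maps $u$ with $u-g\in H^1_0(\Om;\R^3)$ are dense in $L^2(\Om;\Sp^2)$. They accumulate in $H^1$ at every minimizer with these boundary values.
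\end{enumerate}
\end{corollary}

We write $B_r=B_r(0)$ and $\omega=|\Sp^{n-1}|$, and $e_k$ denotes the standard basis vectors of both $\R^n$ and $\R^3$. For $p,q\in\C^n$ we put $p\cdot q=\sum p_kq_k$ and $\langle p,q\rangle=\re(\bar p\cdot q)$. Near $e_3$ we use the chart
\[
\Pi(w)=\frac{(\re w,\im w,1)}{\sqrt{1+|w|^2}},\qquad w\in\C.
\]
For $u=\Pi(w)$ one has
\begin{equation}\label{eq:current}
u\times\nabla u=\frac{\bigl(-\im\nabla w,\ \re\nabla w,\ \im(\bar w\nabla w)\bigr)}{1+|w|^2}.
\end{equation}
Hence, for smooth $W$ and $\beta>0$, the map $\Pi(\beta W)$ is harmonic exactly when
\begin{equation}\label{eq:chart}
\di\Bigl(\frac{\nabla W}{1+\beta^2|W|^2}\Bigr)=0,
\end{equation}
and in that case $|\Delta W|\le2\beta^2|W||\nabla W|^2$. The \emph{flux} of $u$ through a sphere is the integral of $u\times\p_\nu u$ over it. From now on, a \emph{dipole} with moment $p\in\C^n$ is the harmonic function $p\cdot x/|x|^n$. Its gradient is $T(x)p$, and $D$ denotes the dipole with moment $e_1$:
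\[
T(x)=\frac1{|x|^n}\Bigl(I-n\frac{x\otimes x}{|x|^2}\Bigr),\qquad D(x)=\frac{x_1}{|x|^n}.
\]

The plan of the proof is as follows. In Section~\ref{sec:block} we adapt Ziener's method to find an entire weakly harmonic map which looks like $\Pi(D)$ from far away. Small rotated copies of this block act as point sources for \eqref{eq:chart}. In Section~\ref{sec:linear} we show that sources accumulating at the boundary of a shell can absorb a small mismatch between two solutions, without changing anything outside the shell. Each copy of the block then has a mismatch with its own surroundings, so the procedure has to be repeated infinitely often.

There are two obstacles. First, the third component of the flux, which we call torque, must vanish at every source. Second, the iteration is critical. If $L^n$ sources are used to remove a mismatch $\theta$, each of them occupies a hole of radius $r\approx(\theta L^{-n})^{1/(n-1)}$. The ambient gradient creates a new mismatch of order $r$ in each hole, while the energy from one generation to the next is multiplied by about $L^nr^{n-2}=\theta/r$. No choice of $L$ improves both quantities. We gain the missing factor in Section~\ref{sec:clusters} by arranging the sources in pairs and triangles whose members shield each other from the ambient gradient. Section~\ref{sec:gluing} carries out the iteration, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}.

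Cancelling a field by point sources is also the idea of active cloaking \cite{GMO}. Balancing conditions coming from conservation laws are familiar from geometric gluing constructions such as \cite{Kapouleas}. The final passage from local insertions to everywhere discontinuous maps follows the pattern of \cite{Riviere}.

\section{Building block}\label{sec:block}

\begin{proposition}\label{prop:block}
There is an almost regular weakly harmonic map $U:\R^n\to\Sp^2$ of finite energy which, outside a ball, is smooth and of the form $\Pi(w)$ with
\[
|w-D|+|x|\,|\nabla(w-D)|=o(|x|^{1-n})\qquad\text{as }|x|\to\infty.
\]
\end{proposition}

We use two known results. The first is Ziener's competitor \cite[Propositions~3.1 and~3.3]{Ziener}, stated after an orthogonal change of coordinates. On the unit ball of $\R^3$ let
\begin{equation}\label{eq:competitor}
v_\eps=\frac{(2\zeta,|\zeta|^2-1)}{|\zeta|^2+1},\qquad \zeta(x)=\frac{(|x|x_1,\ x_2x_3)}{\eps(1-|x|^2)},
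\end{equation}
and let $v_\eps=e_3$ elsewhere. Then $v_\eps-e_3\in H^1(\R^3;\R^3)$, and $E_{\R^3}(v_\eps)<32\pi$ for small $\eps>0$.

The second is small-energy regularity. There is $\eps_0(n)>0$ such that a weakly harmonic map with $s^{2-n}E_{B_s(y)}(u)\le\eps_0$ for all $y\in B_r(x)$ and $s\le2r$ is smooth in $B_r(x)$ and satisfies $|\nabla u(x)|^2\le Cr^{-n}E_{B_r(x)}(u)$. See \cite[Theorem~1.1]{RS} for continuity, which implies smoothness, and \cite{Schoen} for the estimate.

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Steps 1 and 2 follow \cite{Ziener}. We use a larger symmetry group, which will allow us to identify the leading term at infinity.

Write $x=(\bar x,x')\in\R^3\times\R^{n-3}$. For $R\ge1$ let $a_R$ be the volume of $\{|x'|\le R\}$, with $a_R=1$ if $n=3$, and put
\[
\Sigma=\{x_1=0,\ x_2x_3=0,\ |\bar x|\le1,\ |x'|\le R\}.
\]
Let $\mc C$ be the class of maps $v:\R^n\to\Sp^2$ such that
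\begin{itemize}[itemsep=0pt]
\item $\nabla v\in L^2$ and $v-e_3\in L^{2n/(n-2)}$;
\item $v_1$ is odd in $x_1$ and even in $x_2$ and $x_3$, the component $v_2$ has the opposite parities, and $v_3$ is even in all three variables;
\item $v$ is continuous near $\Sigma$ and $v=-e_3$ on $\Sigma$.
\end{itemize}
The second condition is equivariance under a group of order eight.

\emph{Step 1: the energy gap.} Let $v^0$ be the map \eqref{eq:competitor}, dilated by a factor slightly larger than $1$ so that its energy is still below $32\pi$. If $n=3$, then $v^0\in\mc C$. If $n>3$, set $\lambda(x')=\min\{1,(R+1-|x'|)_+\}$ and take $v^0(\bar x/\lambda(x'))$, extended by $e_3$ where $\lambda=0$. This map belongs to $\mc C$ and has energy at most $a_RE_{\R^3}(v^0)+CR^{n-4}$. We can therefore fix $R$ such that
\begin{equation}\label{eq:gap}
\inf_{\mc C}E_{\R^n}<32\pi a_R.
\end{equation}

Next let $f$ be an $H^1$ map from a planar disk of radius $\rho$ into $\Sp^2$, continuous near $0$, with $f(0)=-e_3$ and $f_1,f_2$ odd. In polar coordinates $(r,\vartheta)$, Wirtinger's inequality gives $\int|f_\vartheta|^2d\vartheta\ge\int(1-f_3^2)\,d\vartheta$. Also $r|f_r|^2+(1-f_3^2)/r\ge2\p_rf_3$. So the energy of $f$ is at least $2\int(1+f_3(s,\vartheta))\,d\vartheta$ for almost every $s<\rho$. Averaging in $s$ gives the inequality of \cite[Lemma~2.2]{Ziener},
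\[
\int|\nabla f|^2\ge8\pi-\frac2{\rho^2}\int|f-e_3|^2.
\]
Apply it to the cross-sections of the tube $\{x_1^2+x_2^2<\rho^2,\ \rho<|x_3|<1,\ |x'|<R\}$ and of the disjoint tube obtained by exchanging $x_2$ and $x_3$. Since $\rho$ is arbitrary, any sequence in $\mc C$ tending to $e_3$ in $L^2_{\rm loc}$ satisfies $\liminf E_{\R^n}\ge32\pi a_R$.

Let $(v^k)$ be a minimizing sequence in $\mc C$. The trace of $v_1^k$ on $\{x_1=0\}$ vanishes, so replacing $v^k_1$ by $\operatorname{sgn}(x_1)|v_1^k|$ preserves both the class and the energy. After this replacement, a subsequence converges weakly in $H^1_{\rm loc}$ to an equivariant map $U$ of finite energy with $U-e_3\in L^{2n/(n-2)}$ and $x_1U_1\ge0$. By \eqref{eq:gap}, $U$ is not constant.

\emph{Step 2: harmonicity.} Let $\Psi\in C_c^\infty(\R^n;\mathfrak{so}(3))$ be equivariant, where the group acts on matrices by conjugation. Then $e^{t\Psi}v^k\in\mc C$: equivariance forces the values on $\Sigma$ to be $\pm e_3$, and they depend continuously on $t$. Uniformly in $k$,
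\[
E_{\R^n}(e^{t\Psi}v^k)=E_{\R^n}(v^k)+2t\sum_l\int\p_lv^k\cdot(\p_l\Psi)v^k+O(t^2).
\]
As the sequence is minimizing, $\sum_l\int\p_lU\cdot(\p_l\Psi)U=0$. Averaging over the group extends this identity to all $\Psi$, which is \eqref{eq:conservation}.

\emph{Step 3: regularity.} Along a subsequence, the matrices $(\p_jv^k\cdot\p_lv^k)_{j,l}\,dx$ converge weakly to a finite positive semidefinite matrix-valued measure $M$. Its trace $\nu$ dominates $|\nabla U|^2dx$. Composition with the flow of an equivariant field $X\in C_c^\infty(\R^n\setminus\Sigma;\R^n)$ preserves $\mc C$. Arguing as in Step 2 we get
\[
\int\di X\,d\nu=2\int\nabla X:dM,
\]
first for equivariant $X$ and then for all $X$ supported off $\Sigma$. Radial fields $X$ show, as usual, that $r^{2-n}\nu(B_r(x))$ is nondecreasing for $r<\dist(x,\Sigma)$. Small-energy regularity therefore applies in $B_r(x)$ whenever $B_{4r}(x)\cap\Sigma=\emptyset$ and $\nu(B_{4r}(x))\le\eps_0r^{n-2}$.

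For almost every $x$ this holds for small $r$, so $U$ is almost regular. It also holds with $r=|x|/8$ when $|x|$ is large. Hence $U$ is smooth near infinity, with $|\nabla U|\le C|x|^{-n/2}$ and, by integration, $|U-e_3|\le C|x|^{1-n/2}$.

\emph{Step 4: the leading term.} Let $w$ be $\Pi^{-1}(U)$ multiplied by a radial cutoff which vanishes on a large ball and equals one near infinity. By \eqref{eq:chart}, $|\Delta w|\le C|x|^{1-3n/2}\le C|x|^{-n-1/2}$. Thus $w$ is the Newtonian potential of $\Delta w$, and $|w|+|x||\nabla w|\le C|x|^{2-n}$. This improves the previous bound to $|\Delta w|\le C|x|^{4-3n}\le C|x|^{-n-2}$. By parity $\int\Delta w=0$. Expanding the Newtonian kernel gives
\[
w=\frac{p\cdot x}{|x|^n}+o(|x|^{1-n}),\qquad\nabla w=T(x)p+o(|x|^{-n})
\]
for some $p\in\C^n$. The parities force $p=ae_1$ with $a\in\R$.

We claim that $a>0$. If $U_1\equiv0$, then $U_2\nabla U_3-U_3\nabla U_2$ is an $L^2$ field of length $|\nabla U|$ with zero divergence and zero curl. It then vanishes, which is impossible. So $U_1\not\equiv0$. Since $U_1$ tends to zero at infinity, $-\Delta U_1=|\nabla U|^2U_1$ is not identically zero. Green's formula yields
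\[
0<\int x_1U_1|\nabla U|^2=\lim_{r\to\infty}\int_{\p B_r}(U_1\p_rx_1-x_1\p_rU_1)=a\omega.
\]
A dilation of $U$ makes $a=1$.
\end{proof}

\section{Linear estimates}\label{sec:linear}

We measure the coefficient in \eqref{eq:chart} with the scale-invariant norm
\[
\|f\|_*=\sup_{x\in\R^n}\int\frac{|f(y)|}{|x-y|^{n-1}}\,dy.
\]
Note that $\|1_B\|_*\le C\diam B$, and that $\|\phi\|_\infty\le C\|\nabla\phi\|_*$ for compactly supported $\phi\in H^1$. A real function $\sigma$ is \emph{$\eps$-flat} if $\sigma-1\in H^1(\R^n)$ has compact support and $\|\sigma-1\|_\infty+\|\nabla\sigma\|_*\le\eps$. We write $G_\sigma g$ for the solution $h\in\dot H^1(\R^n)$ of $\di(\sigma\nabla h)=g$. In particular $G_1$ is the Newtonian potential, and $\|\nabla G_1g\|_\infty\le C\|g\|_*$.

Fix a radial function $0\le\eta\in C_c^\infty(B_{1/4})$ with $\int\eta=\omega$, and let $\eta_r=r^{-n}\eta(\cdot/r)$. Then $\Gamma^0=G_1\di(p\eta_r)$ equals $p\cdot x/|x|^n$ outside $B_{r/4}$, and $|\nabla\Gamma^0|\le C|p|(r+|x|)^{-n}$ everywhere.

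\begin{lemma}\label{lem:flat}
Let $\sigma$ be $\eps$-flat, with $\eps$ small depending on $n$.
\begin{enumerate}
\item If $g$ is bounded with compact support, then $h=G_\sigma g$ belongs to $H^2_{\rm loc}$, and
\[
\Delta h=\sigma^{-1}(g-\nabla\sigma\cdot\nabla h),\qquad\|\nabla(h-G_1g)\|_\infty\le C\eps\|g\|_*.
\]
\item The function $\Gamma=G_\sigma\di(p\eta_r)$ satisfies $|\nabla(\Gamma-\Gamma^0)|\le C\eps|p|(r+|x|)^{-n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $X\mapsto\nabla G_1\bigl(\sigma^{-1}(g-\nabla\sigma\cdot X)\bigr)$ is a contraction of $L^\infty$ with constant $C\eps$. Its fixed point is the gradient of a function in $\dot H^1\cap H^2_{\rm loc}$ which solves $\di(\sigma\nabla h)=g$. This gives (i).

For (ii) let $|p|=1$ and $Z=\Gamma-\Gamma^0$. By the symmetry of $G_\sigma$ and by (i),
\[
\Bigl|\int Zg\Bigr|=\Bigl|\int\eta_r\,p\cdot\nabla(G_\sigma g-G_1g)\Bigr|\le C\eps\|g\|_*.
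\]
Hence $\int_B|Z|\le C\eps\diam B$ for every ball $B$. Put $\rho(x)=\min\{r+|x|,R\}$ and $M=\|\rho^n\nabla Z\|_\infty$, which is finite by (i). Let $B=B_{\rho(x)/2}(x)$. Since
\[
\Delta Z=(\sigma^{-1}-1)\di(p\eta_r)-\sigma^{-1}\nabla\sigma\cdot\nabla\Gamma,
\]
we have $\|1_B\Delta Z\|_*\le C\eps(1+M)\rho(x)^{-n}$. The interior estimate for the function $Z-G_1(1_B\Delta Z)$, which is harmonic in $B$, gives
\[
\|\nabla Z\|_{L^\infty(\frac12B)}\le C\|1_B\Delta Z\|_*+C\rho(x)^{-n-1}\int_B|Z|\le C\eps(1+M)\rho(x)^{-n}.
\]
Thus $M\le C\eps(1+M)$, so $M\le C\eps$. Now let $R\to\infty$.
\end{proof}

We shall work on the shells
\[
A=\{1<|x|<2\}\subset A'=\{1/2<|x|<3\}.
\]
A \emph{model} is one of the following harmonic functions on $A'$:
\[
H=D,\qquad H=b\cdot x\quad(b\in\C^n\setminus\{0\}),\qquad H=0.
\]
In the first two cases $\nabla H$ has no zeros, and we set $\K=\C$. For $H=0$ we set $\K=\R$.

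Fix a Whitney decomposition of $A$ into closed dyadic cubes $Q$ of side $\ell_Q$, with $10\diam Q\le\dist(Q,\p A)\le C\diam Q$. Each concentric cube $3Q$ meets boundedly many Whitney cubes, all of comparable size. Fix a cube $Q_0$ meeting $\{|x|=3/2\}$ and a smooth function $\chi_0\ge0$, not identically zero, supported in its interior. Put
\[
\Xi=i\chi_0\nabla H,\qquad m=n^2.
\]
From now on constants may depend on $n$ and $H$.

\begin{lemma}\label{lem:korn}
For each $\delta>0$ there is $C_\delta$ such that, for every Whitney cube $Q$ and every $\K$-valued function $h$ harmonic in the interior of $3Q$,
\[
\min_{\lambda\in\R}\|\nabla h-i\lambda\nabla H\|_{L^\infty(2Q)}\le\delta\|\nabla h\|_{L^\infty(3Q)}+C_\delta\fint_Q\dist(\nabla h,\R i\nabla H).
\]
\end{lemma}

\begin{proof}
Suppose not. Rescale a sequence of counterexamples to a unit cube $Q$, and normalize $\|\nabla h\|_{L^\infty(3Q)}=1$. Along a subsequence, the fields $\nabla h$ converge locally smoothly inside $3Q$, and the fields $\nabla H$, read in the new coordinates, converge to a field $b$ with zero divergence and curl. The limit satisfies $\nabla h\in\R ib$ on $Q$, but $\nabla h$ is not a constant real multiple of $ib$ on $2Q$.

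If $H=0$, this contradicts analyticity. Otherwise $b$ has no zeros, and $\nabla h=i\lambda b$ on $Q$ with a smooth real function $\lambda$. Taking divergence and curl gives $\nabla\lambda\cdot b=0$ and $\nabla\lambda\wedge b=0$. At each point one of $\re b$ and $\im b$ is nonzero, so $\nabla\lambda=0$. Again analyticity gives a contradiction.
\end{proof}

Given an integer $L$, divide each $Q$ into $L^n$ equal \emph{cells} $S$, with centers $x_S$. We consider a countable set of indices $j$, each attached to one cell, with at most $4n$ indices per cell. We write $j\in S$ and $j\in Q$ accordingly. Given $\theta>0$, put
\[
\tau_j=\theta L^{-n}\ell_Q^m\qquad(j\in Q).
\]

\begin{proposition}\label{prop:linear}
For each model $H$ and each $C_1\ge1$ there are $\kappa>0$ and $C_0\ge2$ with the following property. Let $L\ge1/\kappa$, let $\theta>0$, and let $\sigma$ be $\kappa$-flat. Suppose that $F,V_j\in L^2(\R^n;\K^n)$ satisfy:
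\begin{enumerate}
\item $F=0$ outside $A$, and $\int_Q|F|\le C_1\theta\ell_Q^m$ for all $Q$;
\item $V_j$ is supported in its cell, $\|V_j\|_{L^1}\le C_1$, and $\sum_j\tau_j^2\|V_j\|_{L^2}^2<\infty$;
\item for every cell $S$ and every $\xi\in\K^n$,
\[
\dist(\xi,\R i\nabla H(x_S))\le C_1\sum_{j\in S}\Bigl\langle\int V_j,\xi\Bigr\rangle_++\kappa|\xi|.
\]
\end{enumerate}
Then there are $t_j\in[\tau_j,C_0\tau_j]$ and $c\in[-C_0\theta,C_0\theta]$ such that $\phi=G_\sigma\di\bigl(\sum_jt_jV_j+c\,\Xi-F\bigr)$ satisfies
\begin{equation}\label{eq:decay}
\phi=0\text{ a.e. outside }A,\qquad\int_Q|\phi|\le C_0\theta\ell_Q^m\quad\text{for all }Q.
\end{equation}
\end{proposition}

\begin{proof}
We argue by duality. Let $g$ be $\K$-valued, bounded and compactly supported, and let $h=G_\sigma g$. Put
\begin{gather*}
M_Q=\|\nabla h\|_{L^\infty(3Q)},\qquad N_Q=\|g\|_{L^\infty(3Q)},\\
a_j=\Bigl(\int\langle V_j,\nabla h\rangle\Bigr)_+,\qquad a=\Bigl|\int\langle\Xi,\nabla h\rangle\Bigr|.
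\end{gather*}
We claim that, if $\kappa$ is small,
\begin{equation}\label{eq:dual}
\sum_Q\ell_Q^mM_Q\le C\Bigl(a+\theta^{-1}\sum_j\tau_ja_j+\sum_Q\ell_Q^m\|g\|_{L^\infty(Q)}\Bigr),
\end{equation}
where $C$ depends only on $n$, $H$ and $C_1$. The left side is finite by Lemma~\ref{lem:flat}.

The function $h_Q=h-G_1(1_{3Q}\Delta h)$ is harmonic inside $3Q$, and Lemma~\ref{lem:flat} gives $\|\nabla(h-h_Q)\|_\infty\le C(\kappa M_Q+N_Q)$. On a cell of $Q$, the oscillation of $\nabla h_Q$ is at most $C(M_Q+N_Q)/L$ and that of $\nabla H$ is at most $C/L$. Use (iii) with $\xi=\nabla h_Q(x)$ for $x\in S$, and average over $Q$:
\[
\fint_Q\dist(\nabla h_Q,\R i\nabla H)\le C\Bigl(\kappa M_Q+N_Q+L^{-n}\sum_{j\in Q}a_j\Bigr).
\]
By Lemma~\ref{lem:korn}, after enlarging $C_\delta$, there are $\lambda_Q\in\R$ with
\[
\|\nabla h-i\lambda_Q\nabla H\|_{L^\infty(2Q)}\le d_Q:=C\delta M_Q+C_\delta\Bigl(\kappa M_Q+N_Q+L^{-n}\sum_{j\in Q}a_j\Bigr).
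\]
We take $\lambda_Q=0$ if $H=0$. In all cases $|\lambda_{Q_0}|\le C(a+d_{Q_0})$, and $|\lambda_Q-\lambda_{Q'}|\le C(d_Q+d_{Q'})$ when $Q$ and $Q'$ touch.

Now use the standard chain argument. Join the center of $Q$ radially to $\{|x|=3/2\}$, and then along this sphere to $Q_0$. Every Whitney cube $Q'$ meeting this path satisfies $Q\subset CQ'$. Therefore
\[
\|\nabla h\|_{L^\infty(Q)}\le Ca+C\sum_{Q':\,Q\subset CQ'}d_{Q'}.
\]
Since $m\ge n$, we have $\sum_{Q\subset CQ'}\ell_Q^m\le C\ell_{Q'}^m$ for each $Q'$. Summation gives
\[
\sum_Q\ell_Q^mM_Q\le Ca+C\sum_Q\ell_Q^md_Q.
\]
Choose first $\delta$ and then $\kappa$ so small that the terms containing $M_Q$ on the right can be absorbed. This proves \eqref{eq:dual}.

As $(t_j)$ and $c$ range over their intervals, the functions $\phi$ form a convex subset of $L^1_{\rm loc}(\R^n;\K)$, which is compact by (ii). The conditions \eqref{eq:decay} define a closed convex set. If the two sets were disjoint, the Hahn--Banach theorem would provide $g$ as above such that, for all $(t_j)$ and $c$,
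\[
C_0\theta\sum_Q\ell_Q^m\|g\|_{L^\infty(Q)}<\int\langle\phi,g\rangle=\int\Bigl\langle F-\sum_jt_jV_j-c\,\Xi,\nabla h\Bigr\rangle.
\]
Take $t_j=C_0\tau_j$ if $a_j>0$ and $t_j=\tau_j$ otherwise, and take $c=\pm C_0\theta$ with the appropriate sign. The right side is then at most
\[
C\theta\sum_Q\ell_Q^mM_Q-(C_0-1)\sum_j\tau_ja_j-C_0\theta a.
\]
For large $C_0$ this contradicts \eqref{eq:dual}.
\end{proof}

\section{Clusters}\label{sec:clusters}

Rotating and dilating the block produces exactly the moments $e^{i\alpha}q$ with $\alpha\in\R$ and $q\in\R^n\setminus\{0\}$. We say that such moments have \emph{rank one}. Given $b\in\C^n$, distinct points $y_1,\dots,y_N$ and moments $p_1,\dots,p_N$ of rank one, define the \emph{local fields}
\[
X_k=b+\sum_{l\ne k}T(y_k-y_l)p_l
\]
and the \emph{torques} $\im(\bar p_k\cdot X_k)$. A \emph{cluster in the field $b$} is a smooth family $(y_k(s),p_k(s))_{k=1}^N$ of such configurations, defined for $s$ near $0\in\R^N$, with
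\begin{equation}\label{eq:torque}
\im\bigl(\overline{p_k(s)}\cdot X_k(s)\bigr)=s_k,\qquad k=1,\dots,N.
\end{equation}
Its \emph{total moment} is $P=\sum_kp_k(0)$.

If the torques of a family vanish at $s=0$ and have invertible differential there, a reparametrization achieves \eqref{eq:torque}. We make such reparametrizations without comment. For $z\in\C\setminus\{0\}$ and $O\in\mathrm O(n)$, the family $(Oy_k,zOp_k)$ is then a cluster in the field $zOb$. For $\mu>0$, the family $(\mu^{1/n}y_k,\mu p_k)$ is a cluster in the field $b$ with unchanged local fields.

\begin{lemma}\label{lem:clusters}
\leavevmode
\begin{enumerate}
\item In the field $e_1$ there are $2n-1$ two-point clusters, called pairs, with real moments $p_k(0)$ and with $X_k(0)=0$, whose total moments positively span $\R^n$.
\item In the field $e_1$ there are $2n-2$ three-point clusters, called triangles, with total moments $-n^{n/2}e_1\pm2ie_l$, $2\le l\le n$, such that each $X_k(0)$ is a real multiple of $p_k(0)$.
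\item In any field $b\ne0$ there are $4n-2$ one-point clusters whose total moments positively span $\{p\in\C^n:\langle p,ib\rangle=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a unit vector $z\in\R^n$ let $q=-e_1+\frac n{n-1}z_1z$, so that $T(z)q=-e_1$. Place the moments $e^{is_1}q$ and $e^{is_2}q$ at $0$ and $z$. Both local fields vanish at $s=0$. To first order the torques are $-q_1s_2$ and $-q_1s_1$. The choices $z=e_1$ and $z=(e_1\pm e_l)/\sqrt2$, $l\ge2$, give
\[
q=\frac{e_1}{n-1},\qquad q=\frac{-(n-2)e_1\pm ne_l}{2(n-1)}.
\]
All these vectors have $q_1\ne0$, and they positively span $\R^n$.

(ii) By symmetry it is enough to obtain the total moment $-n^{n/2}e_1+2ie_2$. Take
\[
y_0=\sqrt{n-1}\,e_3,\quad p_0=-n^{n/2}e^{is_1}e_1,\qquad y_\pm=\pm(e_2+s_3e_1),\quad p_\pm=ie^{\pm is_2}e_2.
\]
At $s=0$ we have $|y_\pm-y_0|^2=n$, and hence
\[
T(y_\pm-y_0)e_1=n^{-n/2}e_1,\qquad T(y_+-y_0)e_2+T(y_--y_0)e_2=0.
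\]
Thus $X_0(0)=e_1$ and $X_\pm(0)=-(n-1)2^{-n}ie_2$, and the torques vanish at $s=0$. Since $e_1\cdot T(y_\pm-y_0)e_2=-n^{-n/2}s_3+O(|s|^2)$, the torques at $y_0$ and $y_\pm$ are, to first order,
\[
n^{n/2}s_1+2s_3\qquad\text{and}\qquad-s_3\pm(n-1)2^{1-n}s_2.
\]
This linear map is invertible.

(iii) After multiplication by a complex number and an orthogonal map, $b=e_1+i\nu e_2$ with $\nu\in\R$. Take
\[
p(s)=\pm e^{is}(q\cdot b)q\quad\text{for }q\in\{e_1,e_1+e_2,\dots,e_1+e_n\},\qquad p(s)=\pm i(e_l+se_1)\quad\text{for }l\ge2.
\]
The torques are $\mp|q\cdot b|^2\sin s$ and $\mp s$. Up to sign, the vectors $p(0)$ are $2n-1$ vectors orthogonal to $ib$. They are linearly independent over $\R$, because $\re(q\cdot b)=1$.
\end{proof}

\section{Gluing}\label{sec:gluing}

The triangles remove only that part of the local field which is out of phase with the moment. We compensate by making them weaker than the pairs, and this requires a stricter tolerance for imaginary parts. For $0<\mu\le1$ let
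\[
J_\mu z=\re z+i\mu^{-1}\im z,
\]
acting componentwise on vectors. To each model we shall assign numbers $\theta_H,\mu_H\in(0,1]$, with $\mu_H=1$ unless $H=D$. Let $\mc A_\beta(H)$ be the set of smooth functions $W:A'\to\K$ such that $\Pi(\beta W)$ is harmonic, has zero flux through the spheres centered at $0$, and
\[
\|J_{\mu_H}(W-H)\|_{C^1(A')}\le\theta_H.
\]
We say that $v\in H^1(A';\Sp^2)$ \emph{joins $W^-$ to $W^+$} if $v=\Pi(\beta W^-)$ for $|x|<1$ and $v=\Pi(\beta W^+)$ for $|x|>2$.

\begin{proposition}\label{prop:holes}
The numbers $\theta_H,\mu_H$ and constants $\beta_H,C_H>0$ can be chosen so that the following holds. Let $0<\beta\le\beta_H$ and $W^\pm\in\mc A_\beta(H)$. Then there are a map $v$ joining $W^-$ to $W^+$, with $E_{A'}(v)\le C_H$, and disjoint closed balls $\overline{B_{3r_l}(z_l)}\subset A$, locally finite in $A$, such that:
\begin{enumerate}
\item $\sum_lr_l^{n-2}\le C_H$, and $\sum_lr_l^{n-2}\le1/2$ if $H=D$;
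\item $\di(v\times\nabla v)=\sum_lf_l$ in $A'$, where $f_l$ is supported in $B_{r_l/4}(z_l)$ and $\|f_l\|_{L^1}\le C_Hr_l^{n-2}$; moreover $v$ is smooth in $A\setminus\bigcup_l\overline{B_{r_l/4}(z_l)}$;
\item $v(z_l+r_lO_lx)=R_l\Pi(\beta W_l(x))$ for $x\in A'$, where $O_l\in\mathrm O(n)$, $R_l\in\mathrm{SO}(3)$ and $W_l\in\mc A_\beta(D)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat all models together, with the understanding that the constants for $D$ are fixed first. We choose, in this order, numbers $\Lambda,\mu\in(0,1]$, a large integer $L$, and $\beta_H$. If $H\ne D$ we take $\Lambda=\mu=1$. Define $\theta$ by
\begin{equation}\label{eq:Lambda}
L^n\theta^{n-2}=\Lambda^{n-1},\qquad\text{so that}\qquad\tau_j=(\theta/\Lambda)^{n-1}\ell_Q^m\quad(j\in Q).
\end{equation}
In the end $\theta_H=\theta$ and $\mu_H=\mu$. Constants $C$ depend only on $n$ and $H$. The symbol $o(\cdot)$ refers to $L\to\infty$ with $\Lambda,\mu$ fixed, and is uniform in all other data. Note that $\theta\log L=o(1)$. We always assume $\theta\le\mu$ and $\beta\le\theta^2$.

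\emph{Step 1: the sources.} To each cell $S$ we attach at most $4n$ clusters in the field $\nabla H(x_S)$, as follows.
\begin{itemize}[itemsep=0pt]
\item If $H=D$, write $\nabla D(x_S)=\lambda Oe_1$ with $2^{-n}\le\lambda\le n-1$. Take the pairs $(Oy_k,\lambda Op_k)$ and the weakened triangles $(\mu^{1/n}Oy_k,\mu\lambda Op_k)$.
\item If $H=b\cdot x$, take the clusters of Lemma~\ref{lem:clusters}(iii).
\item If $H=0$, take instead the $2n$ single points with real moments $\pm e_k$. In this case all functions are real, all torques vanish identically, and the parameters $s$ are omitted.
\end{itemize}
Index these by $j$, with data $y_{jk}(s)$, $p_{jk}(s)$, $X_{jk}(s)$ and $P_j$. We have $|y_{jk}(0)|+|J_\mu p_{jk}(0)|\le C$ and
\begin{equation}\label{eq:span}
\dist(\xi,\R i\nabla H(x_S))\le C\sum_{j\in S}\langle J_\mu P_j,\xi\rangle_+\qquad(\xi\in\K^n).
\end{equation}
Indeed, for $H=D$ the pairs control $\re\xi$. The vectors $\lambda O(-\mu n^{n/2}e_1\pm2ie_l)$ then control the part of $\im\xi$ orthogonal to $Oe_1$, uniformly in $\mu$. The other cases are immediate.

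Fix $C_1=C_1(n,H)$ large compared with the constants in these bounds and in \eqref{eq:F} below. Let $\kappa$ and $C_0$ be given by Proposition~\ref{prop:linear}. They do not depend on $\Lambda$, $\mu$ or $L$. We assume $L\ge1/\kappa$, $\theta\le\kappa$ and $C_0\theta\le1$.

For $j\in S\subset Q$ choose a ball $B^j\subset S$ with center $x_j$ and radius $c_n\ell_Q/L$, so that these balls are disjoint. For $t_j\in[\tau_j,C_0\tau_j]$ and $|s_j|\le s_0$, write $p_{jk}=p_{jk}(s_j)$ and define
\begin{gather*}
z_{jk}=x_j+t_j^{1/n}y_{jk}(s_j),\qquad r_{jk}=(t_j|p_{jk}|)^{1/(n-1)},\\
\eta_{jk}=\eta_{r_{jk}}(\cdot-z_{jk}),\qquad V_j=\sum_kp_{jk}\eta_{jk}.
\end{gather*}
All clusters come from a finite list by a compact family of symmetries. So we can fix $s_0=s_0(n,H,\mu)>0$ such that, for $|s_j|\le s_0$, the points $y_{jk}(s_j)$ of each cluster stay uniformly bounded and separated, $\|J_\mu V_j\|_{L^1}\le C_1$, and, by \eqref{eq:span}, the fields $J_\mu V_j$ satisfy hypothesis (iii) of Proposition~\ref{prop:linear}. We may also assume $|p_{jk}|\le C\mu$ for triangles.

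Since $m/(n-1)\ge n+1$, \eqref{eq:Lambda} gives
\begin{equation}\label{eq:radii}
r_{jk}\le C|p_{jk}|^{\frac1{n-1}}\frac\theta\Lambda\,\ell_Q^{n+1},\qquad\sum_{j,k}r_{jk}^{n-2}\le CL^n\Bigl(\frac\theta\Lambda\Bigr)^{n-2}=C\Lambda.
\end{equation}
For $H=D$ we now fix $\Lambda$ so that $C\Lambda\le1/2$. This gives (i). Moreover $t_j^{1/n}\le C\theta^{1/n}\ell_Q/L$ and $r_{jk}=o(t_j^{1/n})$. So for large $L$ the balls $\overline{B_{3r_{jk}}(z_{jk})}$ are disjoint and lie in $\frac12B^j$. Finally, $\tau_j^2\|V_j\|_{L^2}^2\le C\sum_kr_{jk}^{n-2}$, which is summable in $j$.

\emph{Step 2: the linear problem.} Interpolate between $W^-$ and $W^+$ with a fixed radial cutoff whose gradient is supported in $A_0=\{4/3<|x|<5/3\}$. Multiply the result by a fixed function in $C_c^\infty(A')$ which equals one near $\overline A$. Call the product $W$, and set
\[
\sigma_0=(1+\beta^2|W|^2)^{-1},\qquad g_0=\di(\sigma_0\nabla W),\qquad f=1_{\R^n\setminus A}\,g_0.
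\]
By \eqref{eq:chart}, $|\Delta W^\pm|\le C\beta^2$. Hence $|W|+|\nabla W|+|f|\le C$ and $|\Delta W-f|\le C\theta$, and $f$ vanishes near $\overline A$. The function $1_Ag_0$ is supported in $\overline{A_0}$ and satisfies $|J_\mu g_0|\le C\theta$ there. Its integral is zero, because the fluxes vanish. Solving a Neumann problem on $A_0$, we write $1_Ag_0=\di F_0$ in $\R^n$, with $F_0=0$ outside $A_0$ and $\|J_\mu F_0\|_{L^2}\le C\theta$.

Let $\mc Y$ be the set of $\phi\in H^1(\R^n;\K)$ which satisfy \eqref{eq:decay} and
\begin{equation}\label{eq:Y}
\|\nabla\phi\|_{L^2}+\|\nabla\phi\|_*\le C_L.
\end{equation}
The constant $C_L\ge1$ is determined below and does not depend on $\beta$. The set $\mc Y$ is convex. It is compact in $L^2$ by Rellich's theorem and weak lower semicontinuity. For $\phi\in\mc Y$ put
\[
\sigma=(1+\beta^2|W+\phi|^2)^{-1},\qquad F=F_0+(\sigma-\sigma_0)\nabla W,
\]
so that $\di(\sigma\nabla W)=f+\di F$. The function $w\mapsto(1+|w|^2)^{-1}$ is $1$-Lipschitz. Hence $|\sigma-\sigma_0|\le\beta|\phi|$, and as $\beta\le\mu\theta$ and $C_0\theta\le1$,
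\begin{equation}\label{eq:F}
\int_Q|J_\mu F|\le C\theta\ell_Q^m,
\end{equation}
with a constant independent of $C_1$. Taking $\beta_H$ to be a small multiple of $\theta^2/C_L$, we also ensure that
\begin{equation}\label{eq:small}
\sigma\text{ is $\theta^2$-flat},\qquad\beta\|W+\phi\|_\infty\le\theta^2.
\end{equation}

Fix $(\phi,t,s)$, and with it $\sigma$ and the $V_j$. Consider the pairs $(\phi',t')$, with $\phi'\in H^1$ satisfying \eqref{eq:decay} and $t_j'\in[\tau_j,C_0\tau_j]$, for which
\begin{equation}\label{eq:frozen}
\di\bigl(\sigma\nabla(W+\phi')\bigr)=f+\di\Bigl(\sum_jt_j'V_j+c\,\Xi\Bigr)\quad\text{for some }c\in[-C_0\theta,C_0\theta].
\end{equation}
They form a convex set. To see that it is nonempty, apply Proposition~\ref{prop:linear} to $J_\mu F$ and $J_\mu V_j$, and then apply $J_\mu^{-1}$. This map commutes with $G_\sigma$ and does not increase lengths. It sends $\Xi$ to $\mu\Xi$, because either $\mu=1$ or $H$ is real.

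Any solution of \eqref{eq:frozen} decomposes as
\begin{equation}\label{eq:split}
W+\phi'=\Phi_0+\sum_{j,k}\Gamma_{jk},\qquad\Phi_0=G_\sigma(f+c\di\Xi),\quad\Gamma_{jk}=G_\sigma\di(t_j'p_{jk}\eta_{jk}).
\end{equation}
Since $W=G_1\Delta W$, Lemma~\ref{lem:flat} gives
\begin{equation}\label{eq:pieces}
\|\nabla(\Phi_0-W)\|_\infty\le C\theta,\qquad|\nabla\Gamma_{jk}(x)|\le\frac{Cr_{jk}^{n-1}}{(r_{jk}+|x-z_{jk}|)^n}.
\end{equation}
A point $x$ lies in at most one ball $B^j$. So by \eqref{eq:radii},
\[
\sum_{j,k}\int\frac{|\nabla\Gamma_{jk}(y)|}{|x-y|^{n-1}}\,dy\le C\sum_{j,k}\frac{r_{jk}}{r_{jk}+|x-z_{jk}|}\le C+CL^{n+1}\frac\theta\Lambda\sum_Q\ell_Q^n.
\]
As $\phi'$ is supported in $\overline A$, this bounds $\|\nabla\phi'\|_*$. The energy estimate for \eqref{eq:frozen} gives $\|\nabla\phi'\|_{L^2}\le C$. These bounds use nothing about $\sigma$ except its flatness, and we let $C_L\ge1$ exceed their sum. Then every such $\phi'$ lies in $\mc Y$.

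\emph{Step 3: a fixed point.} The triples $(\phi,t,s)$ form the set
\[
\mc X=\mc Y\times\prod_j[\tau_j,C_0\tau_j]\times\prod_j\{|s_j|\le s_0\},
\]
which is convex, compact and metrizable in the product topology. The numbers
\[
\mc T_{jk}=\frac1\omega\int\eta_{jk}\im\bigl(\overline{p_{jk}}\cdot\nabla(W+\phi)\bigr)
\]
depend continuously on $(\phi,t,s)$, as an integration by parts shows. Let $s_j'$ be the nearest point to $s_j-(\mc T_{jk})_k$ in the closed ball of radius $s_0$. Assign to $(\phi,t,s)$ the set of all $(\phi',t',s')$ with $(\phi',t')$ as in Step 2.

This correspondence has nonempty convex values in $\mc X$. Its graph is closed. Indeed, along a convergent sequence in the graph, the coefficients $\sigma$ converge in $L^2_{\rm loc}$, the gradients $\nabla\phi'$ converge weakly in $L^2$, the sums $\sum t_j'V_j$ converge in $L^1$, and a subsequence of the numbers $c$ converges. So \eqref{eq:frozen} passes to the limit.

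By the Kakutani--Fan--Glicksberg theorem \cite{Fan,Glicksberg}, a correspondence with closed graph and nonempty convex values, from a nonempty compact convex subset of a locally convex Hausdorff space to itself, has a fixed point. Fix one, and let $\Phi=W+\phi$. Define $v=\Pi(\beta\Phi)$ in $A$, and $v=\Pi(\beta W^\pm)$ in the rest of $A'$. Then $v$ joins $W^-$ to $W^+$ and $E_{A'}(v)\le C$.

\emph{Step 4: the torques and $c$ vanish.} The at most $4nL^n$ points $x_j$ with $j\in Q$ are $c_n\ell_Q/L$-separated. Hence \eqref{eq:pieces} gives, for almost every $x$,
\begin{equation}\label{eq:others}
\sum_{j:\,x\notin B^j}\sum_k|\nabla\Gamma_{jk}(x)|\le C\sum_{j:\,x\notin B^j}\frac{\tau_j}{|x-x_j|^n}\le C\theta\log L\sum_Q\ell_Q^{m-n}=o(1).
\end{equation}
In particular $\Phi$ is locally Lipschitz in $A$. On $B_{3r_{jk}}(z_{jk})$, with $j\in S$, we have $\nabla\Phi_0=\nabla H(x_S)+o(1)$. For $l\ne k$, Lemma~\ref{lem:flat}(ii), the homogeneity of $T$ and the bound $r_{jk}=o(t_j^{1/n})$ give on the same ball
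\[
\nabla\Gamma_{jl}=T\bigl(y_{jk}(s_j)-y_{jl}(s_j)\bigr)p_{jl}+o(1).
\]
Inserting this in \eqref{eq:split} we find
\begin{equation}\label{eq:local}
\nabla(\Phi-\Gamma_{jk})=X_{jk}(s_j)+o(1)\qquad\text{on }B_{3r_{jk}}(z_{jk}).
\end{equation}

Because $p_{jk}$ has rank one and $\sigma$ is real, $\overline{p_{jk}}\cdot\nabla\Gamma_{jk}$ is real. So $\Gamma_{jk}$ does not contribute to $\mc T_{jk}$, and \eqref{eq:torque} and \eqref{eq:local} give $(\mc T_{jk})_k=s_j+o(1)$. For large $L$ the projection in the definition of $s_j'$ is therefore inactive. The identity $s_j'=s_j$ then says
\begin{equation}\label{eq:balanced}
\mc T_{jk}=0,\qquad s_j=o(1).
\end{equation}

Let $g_{jk}=\di(t_jp_{jk}\eta_{jk})$, so that $\|g_{jk}\|_{L^1}\le Cr_{jk}^{n-2}$. In a neighborhood of $\overline A$,
\begin{equation}\label{eq:laws}
\begin{aligned}
\di(\sigma\nabla\Phi)&=\sum_{j,k}g_{jk}+c\di\Xi,\\
\di\bigl(\sigma\im(\bar\Phi\nabla\Phi)\bigr)&=\sum_{j,k}\im(\bar\Phi g_{jk})+c\im(\bar\Phi\di\Xi).
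\end{aligned}
\end{equation}
The first equation is \eqref{eq:frozen}. The second follows on testing \eqref{eq:frozen} with $\psi\bar\Phi$ for real test functions $\psi$. We have
\begin{equation}\label{eq:noflux}
\int g_{jk}=0,\qquad\int\im(\bar\Phi g_{jk})=\omega t_j\mc T_{jk}=0.
\end{equation}
Test the second equation in \eqref{eq:laws} with a radial cutoff equal to one near $\overline A$. The fluxes of $\Pi(\beta W^\pm)$ vanish, so $c\int\im(\bar\Phi\di\Xi)=0$. On the other hand $\|\Phi-H\|_{L^1(A)}\le C\theta$, and so
\[
\int\im(\bar\Phi\di\Xi)=-\int\chi_0|\nabla H|^2+O(\theta).
\]
Thus $c=0$ if $H\ne0$ and $L$ is large. If $H=0$, then $\Xi=0$. Now \eqref{eq:current}, \eqref{eq:small} and \eqref{eq:laws} give (ii), since continuous weakly harmonic maps are smooth. By \eqref{eq:noflux}, $v$ has zero flux around each hole.

\emph{Step 5: the new mismatch.} Fix a hole and drop the indices $j,k$. Write $p=|p|e^{i\alpha}Oe_1$. By the choice of $r$, the dipole with moment $tp$ takes the value $e^{i\alpha}D(x)$ at $rOx$. Combine Lemma~\ref{lem:flat}(ii) for $\eps=\theta^2$ with \eqref{eq:local}, \eqref{eq:balanced} and $r\le C\theta/\Lambda$. For a suitable constant $w_0\in\C$ we obtain, in $C^1(A')$,
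\begin{equation}\label{eq:child}
e^{-i\alpha}\bigl(\Phi(z+rOx)-w_0\bigr)=D(x)+re^{-i\alpha}X(0)\cdot Ox+o(\theta).
\end{equation}

We recenter the chart. For small $a\in\C$ let $R_a$ be the rotation taking $e_3$ to $\Pi(a)$ along the shortest arc. The map $(a,w)\mapsto\Pi^{-1}(R_a^{-1}\Pi(w))$ is smooth near $(0,0)$ and vanishes for $w=a$. Its differential in $w$ at $(0,0)$ is the identity. Take $a=\beta w_0$ and compose $R_a$ with the rotation by $\alpha$ about $e_3$. By \eqref{eq:small} we get $v(z+rOx)=R\Pi(\beta\widetilde W(x))$ with $R\in\mathrm{SO}(3)$, where $\widetilde W$ differs from the left side of \eqref{eq:child} by $O(\theta^2)$ in $C^1(A')$.

Suppose $H=D$. For a pair, the middle term on the right of \eqref{eq:child} is zero. For a triangle, \eqref{eq:radii} bounds its $C^1$ norm by $C\mu^{1/(n-1)}\theta/\Lambda$, and we fix $\mu$ so that this is at most $\theta/2$. Its imaginary part is $o(\theta)$, because $X(0)$ is a real multiple of $p(0)$ and $s=o(1)$. Hence for large $L$
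\[
\|J_\mu(\widetilde W-D)\|_{C^1(A')}\le\theta/2+o(\theta)\le\theta.
\]
This proves (iii) for $H=D$ and fixes $\theta_D$ and $\mu_D$. If $H\ne D$, then \eqref{eq:child} gives $\|\widetilde W-D\|_{C^1(A')}\le C\theta$, which is at most $\mu_D\theta_D$ for large $L$.
\end{proof}

We now fill the holes.

\begin{proposition}\label{prop:glue}
After decreasing $\beta_H$ and increasing $C_H$, the following holds. For $0<\beta\le\beta_H$ and $W^\pm\in\mc A_\beta(H)$ there is an almost regular weakly harmonic map $u$ on $A'$ which joins $W^-$ to $W^+$ and satisfies $E_{A'}(u)\le C_H$.
\end{proposition}

\begin{proof}
Let $U_\beta(x)=U(\beta^{-1/(n-1)}x)$. Since $U_\beta$ is weakly harmonic in $B_3$, its flux vanishes. By Proposition~\ref{prop:block}, for all small $\beta$ we have $E_{\R^n}(U_\beta)\le1$, and $U_\beta=\Pi(\beta W_\beta)$ on $A'$ with $W_\beta\in\mc A_\beta(D)$. We also require $\beta\le\beta_D$.

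For $W\in\mc A_\beta(D)$ define $v[W]\in H^1(B_3;\Sp^2)$ to be $U_\beta$ in $B_1$, and on $A'$ to be a map from Proposition~\ref{prop:holes} joining $W_\beta$ to $W$. Its energy is bounded by a dimensional constant, and it equals $\Pi(\beta W)$ outside $B_2$.

Let $v_0$ be a map from Proposition~\ref{prop:holes} joining $W^-$ to $W^+$. Call its balls $B_{3r_l}(z_l)$ the balls of generation $0$. Suppose that on each ball $B_{3\rho}(z)$ of generation $k$ we have
\[
v_k(z+\rho Ox)=R\Pi(\beta W(x))\quad(x\in A'),\qquad W\in\mc A_\beta(D).
\]
Define $v_{k+1}(z+\rho Ox)=Rv[W](x)$ for $x\in B_3$ on each of these balls, and $v_{k+1}=v_k$ elsewhere. The images of the balls of the maps $v[W]$ form generation $k+1$, and by (iii) the construction can be continued.

By (i), the balls of generation $k$ satisfy $\sum\rho^{n-2}\le C2^{-k}$. On their union, both $v_k$ and $v_{k+1}$ have energy at most $C2^{-k}$. So $\|v_{k+1}-v_k\|_{H^1}^2\le C2^{-k}$, and $v_k$ converges in $H^1$ to a map $u$ with $E_{A'}(u)\le C$, which joins $W^-$ to $W^+$.

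Each replacement is compactly supported in its ball. It removes the term $f_l$ of that ball and adds the corresponding terms of $v[W]$. By (ii) and scaling,
\[
\|\di(v_k\times\nabla v_k)\|_{L^1(A')}\le C2^{-k}.
\]
Hence $u$ satisfies \eqref{eq:conservation}.

Finally, discard the points which lie in balls of every generation, the set $\p A$, the spheres of radii $\rho$, $2\rho$ and $3\rho$ belonging to all balls $B_{3\rho}(z)$, and all copies of the singular set of $U$. Together they form a null set. By local finiteness, each remaining point has a neighborhood on which $v_k$ is eventually smooth and independent of $k$. Thus $u$ is almost regular.
\end{proof}

\section{Proof of the main result}\label{sec:main}

Let $u$ be an almost regular weakly harmonic map on $\Om$. Call $x_0$ a \emph{good point} if $u$ is smooth near $x_0$, and either $\nabla u(x_0)\ne0$ or $u$ is constant near $x_0$. Smooth harmonic maps into $\Sp^2$ are real analytic, so almost every point is good.

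\begin{lemma}\label{lem:surgery}
There are $\gamma\in(0,1)$ and $C$, depending only on $n$, with the following property. Let $x_0$ be a good point of $u$ and let $e\in\Sp^2$. For all sufficiently small $r$ there is an almost regular weakly harmonic map $\tilde u$ on $\Om$ with
\[
\tilde u=u\text{ outside }B_{2r/3}(x_0),\qquad\tilde u=e\text{ on }B_{\gamma r}(x_0),\qquad E_{B_r(x_0)}(\tilde u)\le Cr^{n-2}.
\]
\end{lemma}

\begin{proof}
Let $x_0=0$. We repeat the following move. Suppose that the current map has the form $R\Pi(\beta W^+(\cdot/\rho))$ on $B_{3\rho}$, where $R\in\mathrm{SO}(3)$. Suppose also that $W^+$ and $W^-$ are smooth solutions of \eqref{eq:chart} in $B_3$ whose restrictions belong to the same class $\mc A_\beta(H)$, with $\beta\le\beta_H$. The flux condition is automatic for such solutions. By Proposition~\ref{prop:glue} we can change the map in $B_{2\rho}$ so that it stays weakly harmonic and almost regular, and equals $R\Pi(\beta W^-(\cdot/\rho))$ on $B_\rho$. We then replace $\rho$ by $\rho/3$.

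We start with $\rho=r/3$. All functions $W^-$ below are uniformly bounded in $C^1(B_3)$. It is therefore enough to reach the constant $e$ in a number of moves bounded in terms of $n$, using models from a fixed finite list.

Suppose first that $\nabla u(0)\ne0$. By compactness of the unit sphere of $\C^n$, there are finitely many linear models and numbers $\theta_1,\beta_1>0$ such that the move is available with one of these models whenever $\beta\le\beta_1$ and both $W^\pm$ are within $\theta_1$ of $b\cdot x$ in $C^1(B_3)$ for some unit vector $b$. For $|b|=1$ and small $\beta$, the contraction principle in $C^{2,1/2}(\overline{B_3})$ gives a solution $W_{b,\beta}$ of \eqref{eq:chart} with boundary values $b\cdot x$ and $\|W_{b,\beta}-b\cdot x\|_{C^1}\le C\beta^2$. It is real if $b$ is real.

Write $u=R\Pi(w)$ near $0$ with $w(0)=0$, and let $\beta=\rho|\nabla w(0)|$. As $r\to0$, the function $w(\rho\,\cdot)/\beta$ tends in $C^1(B_3)$ to $b^0\cdot x$, where $|b^0|=1$. Choose unit vectors $b^1,\dots,b^N=e_1$ with $|b^{k+1}-b^k|\le\theta_1/10$ and $1\le N\le C(n)$. For $k=0,\dots,N-1$ make the move with amplitude $3^{-k}\beta$ and $W^-=W_{b^{k+1},3^{-k}\beta}$. The next move then starts from $W^+=3W^-(\cdot/3)$, which is again $O(\beta^2)$-close to $b^{k+1}\cdot x$. So all these moves are available when $r$ is small.

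The innermost map is now $R\Pi(\tilde w(\cdot/\rho))$, where $\tilde w$ is real and $\|\tilde w\|_{C^1(B_3)}\to0$ as $r\to0$. Let $\beta_0,\theta_0$ be the constants of the model $H=0$. A move with this model, amplitude $\beta_0$, $W^+=\tilde w/\beta_0$ and $W^-=0$ makes the innermost map constant.

It remains to pass from one constant to another, which also covers the case where $u$ is constant near $0$. Use the model $H=0$ with amplitude $\beta_0$, $W^+=0$ and a constant $W^-\in[0,\theta_0]$. Since $R$ may be composed with any rotation about $e_3$, this move shifts the value in any prescribed direction by any angle up to $\arctan(\beta_0\theta_0)$. A bounded number of such moves reaches $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $\mc W(u_0)$ is closed in $H^1$. Let $\mc R$ be the set of its almost regular elements, so that $u_0\in\mc R$. Lemma~\ref{lem:surgery} preserves $\mc R$, because it changes $u\times\nabla u$ by a divergence-free field with compact support in $\Om$. We show that $\mc R$ is dense in $L^2(\Om;\Sp^2)$, and that each element of $\mc R$ is an $H^1$ limit of everywhere discontinuous maps in $\mc W(u_0)$. Together these statements prove the theorem.

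Let $u\in\mc R$ and $e\in\Sp^2$, and let $\mc O\subset\Om$ be open. By Vitali's covering theorem, there are finitely many disjoint balls in $\mc O$ to which Lemma~\ref{lem:surgery} applies and which cover half of its measure. Modifying $u$ in these balls makes it equal to $e$ on finitely many closed balls of total measure at least $\gamma^n|\mc O|/2$. Remove these closed balls from $\mc O$ and repeat. After $k$ rounds we have an element of $\mc R$ which is unchanged outside $\mc O$ and equals $e$ on $\mc O$, up to a set of measure at most $(1-\gamma^n/2)^k|\mc O|$.

Every map in $L^2(\Om;\Sp^2)$ can be approximated by maps which are constant on each of finitely many disjoint open cubes covering almost all of the measure of $\Om$. Starting from $u_0$ and treating these cubes one at a time, we see that $\mc R$ is dense.

Now let $u^0\in\mc R$ and $\eps>0$. Let $(\mc O_k,a_k)_{k\ge1}$ enumerate all pairs formed from a countable base of balls in $\Om$ and a countable dense subset of $\Sp^2$. Obtain $u^k$ from $u^{k-1}$ by applying Lemma~\ref{lem:surgery} with $e=a_k$ in a ball of radius $r_k$ contained in $\mc O_k$. Choose $r_k$ so small that
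\[
\|u^k-u^{k-1}\|_{H^1}\le2^{-k}\eps,\qquad r_k\le\gamma r_{k-1}/2\quad(k\ge2).
\]
Then $u^k$ converges in $H^1$ to some $u\in\mc W(u_0)$ with $\|u-u^0\|_{H^1}\le\eps$. We have $u^k=a_k$ on a ball of radius $\gamma r_k$, and $\sum_{l>k}r_l^n<(\gamma r_k)^n$. So the later modifications leave $u=a_k$ on a subset of $\mc O_k$ of positive measure. The essential range of $u$ on any ball is therefore dense in $\Sp^2$. As it is also closed, $u$ is everywhere discontinuous.
\end{proof}

\begin{remark}
The restriction $n\ge3$ is necessary, since weakly harmonic maps in two dimensions are smooth \cite{Helein}. The density in $L^2$ cannot be improved to approximation with bounded energy, because \eqref{eq:conservation} is preserved under weak $H^1$ convergence. Our construction uses infinitely many singular blocks. It does not decide whether a nonconstant weakly harmonic map on a ball with constant trace can have only finitely many singular points.
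\end{remark}

\end{document}
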